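\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\newcommand{\Q}{\mathbf{Q}}\newcommand{\Z}{\mathbf{Z}}\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\frp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}\newcommand{\an}{\mathrm{an}}\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\loc}{loc}\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
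\numberwithin{equation}{section}

\begin{document}

\title[Strong BSD for modular abelian surfaces]{A shorter verification of strong BSD\\ for 96 isogeny classes of modular abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller and Stoll, with a contribution by Frengley, verified the strong Birch--Swinnerton-Dyer conjecture for $96$ isogeny classes of absolutely simple abelian surfaces over~$\Q$. We deduce their theorem from a subset of their machine computations by a much shorter argument. It uses no Iwasawa theory, no $p$-adic $L$-functions or heights, no symmetric square $L$-functions and no explicit descent functions. The one case that required Iwasawa theory is settled by hand, using a Heegner point on a modular curve with nonsplit Cartan structure at~$2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $J/\Q$ be an absolutely simple Jacobian of dimension~$2$ with real multiplication over~$\Q$. Then $L(J,s)=\prod_\sigma L(f^\sigma,s)$ for a pair of conjugate newforms $f^\sigma\in S_2(\Gamma_0(N))$. We call $N$ the \emph{level} and $r=\ord_{s=1}L(f,s)$ the \emph{$L$-rank} of~$J$. If $r\le1$, then $L(J,s)$ vanishes to order~$2r$ at $s=1$, the group $J(\Q)$ has rank~$2r$, and $\Sha(J/\Q)$ is finite \cite{GZ,KL}. What remains of the strong BSD conjecture is the equality of $\#\Sha(J/\Q)$ with
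\[
\#\Sha(J/\Q)_\an=\frac{L^*(J,1)}{\Omega_J\Reg_J}\cdot\frac{(\#J(\Q)_\tors)^2}{\prod_q c_q}\,.
\]
Here $L^*$ is the leading coefficient, $\Omega_J$ is the real period and the $c_q$ are the Tamagawa numbers. Our aim is a simpler proof of the main result of~\cite{KS}.

\begin{theorem}[Keller--Stoll, with Frengley for (d)]\label{main}
Strong BSD holds for every abelian surface isogenous over~$\Q$ to the Jacobian~$J$ of one of the following curves \textup{(}see \cite[\S1.6]{KS}\textup{)}:
\begin{enumerate}
\item[(a)] the $97$ curves of genus~$2$ in the LMFDB of September 2024 whose Jacobian is absolutely simple and of $\mathrm{GL}_2$-type;
\item[(b)] the $28$ Atkin--Lehner quotients of curves $X_0(N)$ that have genus~$2$ and absolutely simple Jacobian;
\item[(c)] the Wang curves \textup{65A, 117B, 125B} and \textup{175} of~\cite{FLSSSW};
\item[(d)] the curve $y^2=-10(x^6-10x^5+32x^4-40x^3+38x^2-20x+4)$ of level~$3200$.
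\end{enumerate}
One has $\#\Sha(J/\Q)\in\{1,2,4\}$ in cases \textup{(a)--(c)} and $\#\Sha(J/\Q)=7^2$ in case~\textup{(d)}.
\end{theorem}

\subsection{Earlier work}

Case~(b) was announced in~\cite{KS22}. The proof in~\cite{KS} treats the odd primes in four ways. Most are excluded by going through the constants in the Euler system arguments of Kolyvagin--Logach\"ev and Nekov\'a\v{r}. Primes with reducible residual representation are handled by a series of isogeny descents. The prime~$3$ at level~$188$ needs theorems of Kato and Schneider, a $3$-adic $L$-function and a $3$-adic regulator. Case~(d) uses Howard's bound~\cite{Ho} and a visibility theorem.

General results on the $p$-part of the formula, such as \cite{KY,BSW}, rest on Iwasawa theory and exclude some of the primes needed here. The preprint~\cite{OAI} announces the full formula in rank at most~$1$, but only for elliptic curves. We know of no complete proof of Theorem~\ref{main} other than that of~\cite{KS}.

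\subsection{What is simplified in this paper}

\begin{enumerate}
\item The exact formula for $\#\Sha(J/\Q)_\an$ comes from one cancellation: heights and norms of differentials change by the same factor on passing from $J_0(N)$ to~$J$. This replaces the intersection theory of \cite[\S4]{KS}, and no Petersson norm has to be computed.
\item We prove in full the two cases of Kolyvagin's bound that are needed, with no hypothesis on Tamagawa numbers for the classical Heegner points. The method is Kolyvagin's \cite{Ko,Gr}, and we do not claim these statements as new. For closely related results see \cite{MN,MMZ} in the first case and \cite{Ho} in the second. As in~\cite{MMZ}, we project to the eigenspaces of complex conjugation instead of computing its action on Heegner points.
\item One inequality covers all odd primes with reducible representation. It is an analogue of the bounds of Miller and Stoll~\cite{MS} for elliptic curves, in the tradition of Mazur's descent~\cite{Ma}.
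\item At level~$188$ we choose an imaginary quadratic field in which $2$ is \emph{inert}. The resulting Heegner point meets a nonidentity component at~$2$, so it is not divisible by~$3$. This replaces all of \cite[\S7]{KS}. Heegner systems of this kind are studied, for odd inert primes, by Kohen and Pacetti~\cite{KP}. The application seems to be new.
\end{enumerate}

\subsection{Computed data}\label{ss:data}

Theorem~\ref{main} concerns explicit curves, and our proof, like the original one, starts from machine computations. We use the following outputs, as reported in \cite[\S\S2.14, 5.2, 6, 7.5, 8 and Appendix~A]{KS}. We have not repeated these computations, and no new ones are required. None of the general results of~\cite{KS} is used.

\begin{enumerate}
\item[(D1)] Each isogeny class has $r\le1$ and contains a listed Jacobian~$J$ whose endomorphism ring is the maximal order~$\cO$ of $\Q(\sqrt d)$, with $d\in\{2,3,5,13,17\}$. Items (D3)--(D5) refer to such a~$J$.
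\item[(D2)] In cases (a)--(c), $\#\Sha(J/\Q)_\an=\#\Sha(J/\Q)[2^\infty]\in\{1,2,4\}$. In case~(d), $\#\Sha(J/\Q)_\an=7^2$ and $\Sha(J/\Q)[2]=0$.
\item[(D3)] The primes $\frp\nmid2$ of~$\cO$ with $J[\frp]$ reducible have degree~$1$ and appear in Table~\ref{tab}.
\item[(D4)] In cases (a)--(c), every other $\frp\nmid2$ is prime to the Heegner index for some Heegner field, which may depend on~$\frp$. The only exception is the inert prime~$3$ for the curve $y^2=x^5-x^4+x^3+x^2-2x+1$ of level~$188$ (LMFDB label 35344.a.565504.1). This curve has $c_{47}=1$.
\item[(D5)] In case~(d), $\cO=\Z[\sqrt2]$, $r=0$, and the Heegner index for $\Q(\sqrt{-31})$ has norm~$7$. Both representations $J[\frp]$ with $\frp\mid7$ have image $\mathrm{GL}_2(\F_7)$. One of them is isomorphic to~$E[7]$, where $E\colon y^2=x^3-100x+400$ has conductor~$3200$ and rank~$2$.
\end{enumerate}

\begin{table}[ht]
\small
\begin{tabular}{lp{0.66\textwidth}}
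\toprule
constituents & pairs $(N,p)$\\
\midrule
$\mathbf1,\chi_p$ with $p\nmid N$ & $(23,11)$, $(29,7)$, $(31,5)$, $(39,7)$, $(65,3)$, $(65,7)$, $(67,11)$, $(73,3)$, $(85,3)$, $(87,5)$, $(123,7)$, $(133,3)$, $(133,5)$, $(211,5)$, $(358,5)$\\
$\mathbf1,\chi_p$ with $p\mid N$ & $(125,5)$, $(135,3)$, $(175,5)^*$, $(275,5)^*$; the last has $c_5=1$\\
$\chi_p^a,\chi_p^{1-a}$, both $\ne\mathbf1$ & $(125,5)$, $(250,5)$, $(375,5)$, $(147,7)$, $(245,7)$, $(289,17)$, $(841,29)$\\
$\eps_{17},\eps_{-51}$ & $(289,3)$\\
$\eps_5,\eps_{-15}$ & $(275,3)$, which has $r=1$\\
$\eps_{-3},\eps_{-3}\chi_7$ & $(117,7)$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The reducible $J[\frp]$ with $\frp\mid p$ odd. Here $\chi_p$ is the mod-$p$ cyclotomic character and $\eps_d$ is the quadratic character of discriminant~$d$. For the starred pairs we also use that $J(\Q)[\frp]\neq0$.}\label{tab}
\end{table}

The $2$-primary groups in (D2) come from $2$-descent and the Cassels--Tate pairing computations of~\cite{FY}. Section~\ref{s:an} proves the formulas that make the analytic orders exact. Item (D3) is a finite computation by a standard argument. If $J[\frp]$ is reducible and $p\nmid 2N$, then one constituent has conductor dividing~$N$. So $\frp$ divides the nonzero element $\ell(\ell+1-a_\ell)$ for every prime $\ell\equiv1\bmod N$.

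\subsection{Structure of the paper}

Section~\ref{s:an} deals with the analytic order of~$\Sha$. Sections~\ref{s:euler} and~\ref{s:descent} treat irreducible and reducible~$J[\frp]$, respectively. Section~\ref{s:188} settles level~$188$, and Section~\ref{s:end} concludes cases (a)--(c). Case~(d) is in Appendix~\ref{s:49}.

\subsection{Terms and notation}

Strong BSD is invariant under isogeny \cite[Thm.~I.7.3]{Mi}, so from now on $J$ is as in~(D1). The ring $\cO$ is a principal ideal domain, is fixed by the Rosati involution, and contains the coefficients~$a_\ell$ of~$f$. We write $\frp=\varpi\cO$ for a prime of odd residue characteristic~$p$. Dimensions are taken over~$\cO/\frp$, and $\tau$ is complex conjugation.

Fix a surjection $\pi\colon J_0(N)\to J$ over~$\Q$. A \emph{Heegner field} is an imaginary quadratic field~$K$ of odd discriminant $D<-3$ in which all primes dividing~$N$ split and for which $L'(f/K,1)\ne0$. Let $y_K\in J_0(N)(K)$ be the Heegner point and put $P_K=\pi(y_K)$. The \emph{Heegner index} is the characteristic ideal of the finite $\cO$-module $J(K)/\cO P_K$. If $\frp$ does not divide it, then $P_K\notin\varpi J(K)$. The quadratic twist of~$J$ by~$K$ is~$J^K$.

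The Cassels--Tate pairing on the finite module $\Sha(J/\Q)[\frp^\infty]$ is perfect and antisymmetric~\cite{Fl}, and $\cO$ acts by self-adjoint operators. As $p$ is odd, this module is a sum of two isomorphic $\cO$-modules. Hence
\begin{equation}\label{even}
\dim\Sha(J/\Q)[\frp]\text{ is even.}
\end{equation}

\section{Computing $\#\Sha(J/\Q)_\an$ exactly}\label{s:an}

In this section we express the leading coefficient of $L(J,s)$ by lattice indices. The index of one lattice in a commensurable one is understood as a positive rational number.

Let $H=H_1(J(\CC),\Z)$, and let $H^\pm$ be the sublattices on which $\tau=\pm1$. Let $\omega_J$ be a N\'eron $2$-form and $\Omega^\pm$ the covolume of~$H^\pm$ with respect to~$|\omega_J|$. Decomposing $H$ into trivial, sign and regular $\Z[\tau]$-modules shows that $J(\R)$ has $c_\infty=4/(H:H^+\oplus H^-)$ components. Therefore
\begin{equation}\label{periods}
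\Omega_J=c_\infty\Omega^+\qquad\text{and}\qquad\int_{J(\CC)}|\omega_J\wedge\overline{\omega_J}|=\Omega_J\Omega^-.
\end{equation}

Let $\omega_\sigma$ be the $1$-form on~$J$ whose pull-back to $X_0(N)$ is $f^\sigma\,d\mathsf q/\mathsf q$, where $\mathsf q$ is the usual parameter at~$\infty$. The ring $\cO$ acts on it through~$\sigma$. Let $\Delta$ be the discriminant of~$\cO$. The two forms $\omega_\sigma$ are Galois conjugate, so
\[
\textstyle\bigwedge_\sigma\omega_\sigma=\pm c^{-1}\sqrt\Delta\;\omega_J\qquad\text{with }c\in\Q_{>0}.
\]
(In terms of the constants computed in~\cite{KS}, $c=c_fc_\pi/(\cO:\Z[f])$.) For a $\Z$-basis $(b_j)$ of~$\cO$ we have $\det(b_j^\sigma)^2=\Delta$. Taking the determinant of the periods $\int_{b_j\gamma}\omega_\sigma$ thus gives, for $0\ne\gamma\in H^\pm\otimes\Q$,
\begin{equation}\label{covol}
\prod_\sigma\Bigl|\int_\gamma\omega_\sigma\Bigr|=c^{-1}\,(H^\pm:\cO\gamma)\,\Omega^\pm .
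\end{equation}

We apply this to two modular symbols. The first is $e=\pi_*\{0,\infty\}\in H^+\otimes\Q$, for which $|\int_e\omega_\sigma|=|L(f^\sigma,1)|$. By the Manin--Drinfeld theorem its class modulo~$H$ lies in $J(\Q)_\tors$. The second is $\gamma_K=\pi_*\sum_{a\bmod D}\eps_D(a)\{a/|D|,\infty\}$ for a Heegner field~$K$. It lies in~$H^-$, since all the cusps $a/|D|$ are equivalent. Birch's formula says that $|\int_{\gamma_K}\omega_\sigma|=\sqrt{|D|}\,|L(f^\sigma\otimes\eps_D,1)|$.

\begin{proposition}\label{p:an}
If $r=0$, then
\[
\frac{|L(J,1)|}{\Omega_J}=\frac{(H^+:\cO e)}{c\,c_\infty},\qquad\text{and}\quad\#J(\Q)_\tors\cdot(H^+:\cO e)\in\Z .
\]
If $r=1$ and $K$ is a Heegner field, then
\[
\frac{|L^*(J,1)|}{\Omega_J\Reg_J}=\frac{4\,(J(\Q)/\tors:\cO P_K)^2}{c\,(H^-:\cO\gamma_K)},\qquad\text{and}\quad(H^-:\cO\gamma_K)\in\Z .
\]
\end{proposition}

\begin{proof}
The first case follows from \eqref{periods} and~\eqref{covol}, because $(H^++\cO e)/H^+$ embeds in~$J(\Q)_\tors$.

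Now let $K$ be a Heegner field. A principal polarization defines a Hermitian norm on holomorphic $1$-forms, whose Gram matrix is $2\operatorname{Im}Z$ on a basis with period matrix $(1,Z)$. The Gram determinant of any basis is therefore $\int|\omega\wedge\bar\omega|$, where $\omega$ is the exterior product of that basis. On a Jacobian, the squared norm of a $1$-form $\xi$ is the integral of $|\xi\wedge\bar\xi|$ over the curve, by Riemann's bilinear relations. So the Gross--Zagier formula \cite[Thm.~I.6.3]{GZ} reads
\[
\sqrt{|D|}\;L'(f^\sigma/K,1)=\|\pi^*\omega_\sigma\|^2\,\langle y_\sigma,y_\sigma\rangle_K .
\]
Here $y_\sigma$ is the $f^\sigma$-component of~$y_K$, and $\langle\,,\rangle_K$ is the N\'eron--Tate pairing over~$K$.

Let $\pi^\vee\colon J\to J_0(N)$ be the dual of~$\pi$, and put $\alpha=\pi\pi^\vee\in\cO$ and $P_\sigma=\pi(y_\sigma)$. Then $y_\sigma=\pi^\vee(P_\sigma)/\alpha^\sigma$. The maps $\pi$ and~$\pi^\vee$ are adjoint both for the norms and for the heights, so
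\[
\|\pi^*\omega_\sigma\|^2=\alpha^\sigma\|\omega_\sigma\|^2,\qquad\langle y_\sigma,y_\sigma\rangle_K=\langle P_\sigma,P_\sigma\rangle_K/\alpha^\sigma .
\]
The factor $\alpha^\sigma$ cancels, and we obtain
\begin{equation}\label{GZJ}
\sqrt{|D|}\;L'(f^\sigma/K,1)=\|\omega_\sigma\|^2\,\langle P_\sigma,P_\sigma\rangle_K .
\end{equation}

As $\cO$ is self-adjoint, the two $\omega_\sigma$ are orthogonal, and so are the two~$P_\sigma$. Hence $\prod_\sigma\|\omega_\sigma\|^2=c^{-2}\Delta\,\Omega_J\Omega^-$ by~\eqref{periods}, and $\Delta\prod_\sigma\langle P_\sigma,P_\sigma\rangle_K$ is the regulator of $\cO P_K$ over~$K$. For $r=1$ this regulator is $4\,(J(\Q)/\tors:\cO P_K)^2\Reg_J$, since heights over~$K$ are twice those over~$\Q$. The product of the two equations~\eqref{GZJ} becomes
\[
|D|\,L(J^K,1)\,L^*(J,1)=4c^{-2}\,\Omega_J\Omega^-\,(J(\Q)/\tors:\cO P_K)^2\Reg_J .
\]
Finally, $|D\,L(J^K,1)|=c^{-1}(H^-:\cO\gamma_K)\,\Omega^-$ by~\eqref{covol}.
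\end{proof}

In either case, evaluating \eqref{covol} numerically and rounding determines the integer in the proposition, and with it the exact value of $\#\Sha(J/\Q)_\an$. Formula~\eqref{GZJ} holds for both values of~$r$. It gives the heights that certify a computed Heegner point directly from $L$-values and the periods of~$J$.

\section{Bounding $\Sha(J/\Q)[\frp^\infty]$ using Heegner points}\label{s:euler}

Throughout this section $J[\frp]$ is irreducible, and $K$ is an imaginary quadratic field of discriminant $D<-4$ prime to~$N$. We allow primes dividing~$N$ to be inert in~$K$, as this will be needed in Section~\ref{s:188}.

\subsection{Heegner systems}

Let $n$ run through the squarefree products of primes $\ell\nmid2Np$ that are inert in~$K$, and let $K[n]$ be the ring class field of conductor~$n$. It is abelian over~$K$ and unramified over~$K$ outside~$n$. The group $\Gal(K[n]/K[1])$ is the product of the inertia groups $G_\ell$ for $\ell\mid n$. Each $G_\ell$ is cyclic of order $\ell+1$, and we fix an inertia element $\sigma_\ell\in G_K$ that generates it. If $q\nmid n$ is inert in~$K$, then $q\cO_K$ splits completely in~$K[n]$. We write $F$ for the $\ell$-power Frobenius and for a lift of it to~$G_{\Q_\ell}$.

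\begin{definition}
A \emph{Heegner system} is a family of points $y_n\in J(K[n])$ such that:
\begin{enumerate}
\item[(H1)] $\Tr_{K[n\ell]/K[n]}y_{n\ell}=a_\ell y_n$;
\item[(H2)] $y_{n\ell}\equiv Fy_n$ modulo every prime above~$\ell$;
\item[(H3)] for each place $v\mid N$ of~$K$, either $v$ is inert over~$\Q$, or $c_v=1$, or all $y_n$ reduce into the identity component of the N\'eron model at all places above~$v$.
\end{enumerate}
Its \emph{basic point} is $P=\Tr_{K[1]/K}y_1\in J(K)$.
\end{definition}

\begin{example}\label{classical}
Let $K$ be a Heegner field and let $x_n\in X_0(N)(K[n])$ be the usual Heegner points. The points $\pi[x_n-\infty]$ satisfy (H1) and~(H2) \cite[Prop.~3.7]{Gr}. At a place above~$N$, the class $[x_n-\infty]$ lies in the identity component up to a multiple of the rational torsion point $[0-\infty]$ (\cite[III.3.1]{GZ}; see also \cite[\S3.2]{Je}). Since $J(\Q)[\frp]=0$, some $a\in\cO\setminus\frp$ kills $J(\Q)_\tors$. Then $y_n=a\pi[x_n-\infty]$ is a Heegner system with basic point~$aP_K$.
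\end{example}

\begin{theorem}\label{euler}
Let $P$ be the basic point of a Heegner system.
\begin{enumerate}
\item If $P\notin\varpi J(K)$, then $\Sha(J/\Q)[\frp]=0$.
\item Suppose that $J(\Q)$ is finite and that $p$ divides $[\Q(J[\frp]):\Q]$. If $P\notin\varpi^2J(K)$, then $\Sha(J/\Q)[\frp^\infty]$ embeds in~$(\cO/\frp)^2$.
\end{enumerate}
\end{theorem}

For the proof, put $J^+=J$, $J^-=J^K$, $M_m=J[\frp^m]$ and $M_m^\pm=J^\pm[\frp^m]$, where $m\in\{1,2\}$. Since $p$ is odd, $H^1(K,M_m)$ is the sum of its $\tau$-eigenspaces $H^1(\Q,M_m^\pm)$. We write $\kappa=\kappa^++\kappa^-$ accordingly. A class is \emph{Kummer} at a place if it lies in the image of the local Kummer map there. This notion is compatible with the decomposition. Let $S_m^\pm\subseteq H^1(\Q,M_m^\pm)$ be the Selmer groups.

A prime $\ell\nmid2NDp$ is \emph{$m$-admissible} if its Frobenius is conjugate to~$\tau$ in $\Gal(K(M_m)/\Q)$. Then $\ell$ is inert in~$K$, the group $G_{K_\ell}$ acts trivially on~$M_m$, and $a_\ell\equiv\ell+1\equiv0\bmod\frp^m$. The Kummer classes in $H^1(\Q_\ell,M_m^\pm)$ are the unramified ones, and they form a free $\cO/\frp^m$-module of rank~$1$.

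\subsection{Choosing primes and constructing classes}

\begin{lemma}\label{cheb}
Let $m=1$, or let $m=2$ and $p\mid[\Q(M_1):\Q]$. Suppose that for one or both signs we are given a nonzero class $s^\pm\in H^1(\Q,M_1^\pm)$. Then there are infinitely many $m$-admissible primes at which the given classes are locally nonzero.
\end{lemma}

\begin{proof}
Put $L=K(M_m)$. We claim that $H^1(L/K,M_1)=0$. This is clear if $m=1$ and $p\nmid[\Q(M_1):\Q]$. Otherwise the image of~$G_\Q$ on~$M_1$ contains a transvection, and by irreducibility a second one with a different fixed line. Both have odd order, so they come from~$G_K$. By Dickson's theorem \cite[Thm.~2.8.4]{Go} they generate a subgroup of $\mathrm{SL}_2$ of even order, which must contain~$-1$. The $p$-th power of a lift of this element to $\Gal(L/K)$ is the scalar~$-1$. A central element acting as~$-1$ forces the cohomology to vanish.

Thus $s^\pm$ restricts to a nonzero $G_\Q$-equivariant homomorphism $G_L\to M_1^\pm$. Its image spans~$M_1^\pm$, so the homomorphism $(1+\tau)\circ s^\pm$ is nonzero too. A group is not a union of two proper subgroups, so some $g\in G_L$ has $(1+\tau)s^\pm(g)\ne0$ for each given class. Now $s^\pm((\tau g)^2)=(1+\tau)s^\pm(g)$. Take primes whose Frobenius in a sufficiently large finite Galois extension is~$\tau g$.
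\end{proof}

\begin{lemma}\label{recip}
Let $\ell$ be $m$-admissible. Let $\kappa\in H^1(\Q,M_m^\pm)$ be ramified at~$\ell$, and let $s\in S_m^\pm$ be such that $\loc_\ell s$ generates the unramified classes. Then there is a prime $q\ne\ell$ at which $\kappa$ is not Kummer and $\loc_qs\ne0$.
\end{lemma}

\begin{proof}
The Kummer classes are their own exact annihilator under the local Tate pairing. So $\langle\kappa,as\rangle_\ell\ne0$ for some $a\in\cO$. The sum of all local pairings of $\kappa$ and~$as$ is zero, so another term is nonzero.
\end{proof}

\begin{lemma}\label{classes}
For every product $n$ of distinct $m$-admissible primes there is a class $\kappa_{n,m}\in H^1(K,M_m)$ with the following properties.
\begin{enumerate}
\item The class $\kappa_{1,m}$ is the Kummer image of~$P$, and $\varpi\colon M_2\to M_1$ sends $\kappa_{n,2}$ to~$\kappa_{n,1}$.
\item The class $\kappa_{n,m}$ is Kummer at all places not dividing~$n$.
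\item If $\ell\nmid n$ is $m$-admissible and $\loc_\ell\kappa_{n,m}^{\pm}\ne0$, then $\kappa_{n\ell,m}^{\mp}$ is ramified at~$\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $J(K[n])[\frp]=0$. Otherwise $\Q(M_1)\subseteq K[n]$ by irreducibility, and $G_K$ has abelian image on~$M_1$. The image of~$G_\Q$ is not abelian, since it does not preserve the eigenlines of~$\tau$. Hence $K\subseteq\Q(M_1)$. As $D<-4$ is prime to~$N$, this forces $D=-p$ with $p>3$. But then $p$ has ramification index~$2$ in~$K[n]$, which contradicts $\Q(\mu_p)\subseteq\Q(M_1)$.

Let $\Lambda_n$ be the $\cO[G_K]$-module generated by the $y_d$ with $d\mid n$. Put $D_\ell=\sum_{i=1}^\ell i\sigma_\ell^i$ and $D_n=\prod_{\ell\mid n}D_\ell$. Fix a set $\Sigma\subseteq G_K$ of representatives of $\Gal(K[1]/K)$, and put $P_n=\sum_{g\in\Sigma}gD_ny_n$. The identity $(\sigma_\ell-1)D_\ell=\ell+1-\Tr_{G_\ell}$ and (H1) show that $P_n$ is $G_K$-invariant modulo~$\varpi^m\Lambda_n$. So $(g-1)P_n=\varpi^mb_g$ for a unique $b_g\in\Lambda_n$, and $g\mapsto b_g$ is a cocycle on $\Gal(K[n]/K)$. Choose $Q_n$ with $\varpi^mQ_n=P_n$ and define
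\[
\kappa_{n,m}(g)=(g-1)Q_n-b_g .
\]
Property~(1) is immediate.

The image of $\kappa_{n,m}$ in $H^1(K,J)$ is the class of~$-b$. Let $v\nmid n$ be a finite place. Then $b$ factors locally through $\Gal(K_v^{\mathrm{nr}}/K_v)$. If $v$ is inert over~$\Q$, it splits completely in~$K[n]$, and $b$ is locally zero. In general, $H^1(K_v^{\mathrm{nr}}/K_v,J)$ is isomorphic to the first cohomology of the component group \cite[Prop.~I.3.8]{Mi}, which has order~$c_v$. So $b$ is also locally trivial at good places and in the other two cases of~(H3). This proves~(2).

For~(3), write $\ell+1=\varpi^ml'$ and $a_\ell=\varpi^ma'$. We compute modulo a prime above~$\ell$, where reduction is injective on~$M_m$ and inertia acts trivially. By (H1) and~(H2),
\[
\kappa_{n\ell,m}(\sigma_\ell)\equiv-\sum_{g\in\Sigma}gD_n(l'y_{n\ell}-a'y_n)\equiv(a'-l'F)P_n .
\]
The element $F^2$ fixes~$K[n]$, and $F^2-a_\ell F+\ell=0$ on the reduction. So
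\[
\kappa_{n,m}(F^2)=(F^2-1)Q_n\equiv(a'F-l')P_n .
\]
Therefore $\kappa_{n\ell,m}(\sigma_\ell)=F\kappa_{n,m}(F^2)$. Applying $\tau$ to an unramified class multiplies its value on~$F^2$ by~$F$. Applying $\tau$ to any class multiplies its value on~$\sigma_\ell$ by~$-F$, since $\ell\equiv-1\bmod\frp^m$. Hence $\kappa_{n\ell,m}^\mp(\sigma_\ell)=F\kappa_{n,m}^\pm(F^2)$.
\end{proof}

\subsection{Bounding the Selmer groups}

\begin{lemma}\label{count}
If $\kappa_{n,1}^\pm\ne0$ and $n$ has $\nu$ prime factors, then $\dim S_1^\mp\le\nu$ and $\dim S_1^\pm\le\nu+1$.
\end{lemma}

\begin{proof}
If $\dim S_1^\mp>\nu$, then some nonzero $s\in S_1^\mp$ vanishes at all primes dividing~$n$. By Lemma~\ref{cheb}, both $s$ and~$\kappa_{n,1}^\pm$ are nonzero at some $1$-admissible $\ell\nmid n$. Then $\kappa_{n\ell,1}^\mp$ and~$s$ contradict Lemma~\ref{recip}. For the second bound, choose $\ell\nmid n$ with $\loc_\ell\kappa_{n,1}^\pm\ne0$ and apply the first bound to $\kappa_{n\ell,1}^\mp\ne0$.
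\end{proof}

\begin{proof}[Proof of Theorem~\ref{euler}]
(1) We have $\kappa_{1,1}^\pm\ne0$ for some sign. By Lemma~\ref{count}, $S_1^\mp=0$ and $S_1^\pm$ is spanned by $\kappa_{1,1}^\pm$, which comes from a point of~$J^\pm(\Q)$. So $\Sha[\frp]$ vanishes for both $J^+$ and~$J^-$.

(2) By (1) we may assume that $P=\varpi P'$ with $P'\notin\varpi J(K)$. Since $J(\Q)$ is finite and has no $\frp$-torsion, $S_m^+=\Sha(J/\Q)[\frp^m]$, and the Kummer image $\xi\neq0$ of~$P'$ lies in~$S_1^-$. We use the exact sequences
\[
0\to H^1(\Q,M_1^\pm)\xrightarrow{\ \iota\ }H^1(\Q,M_2^\pm)\xrightarrow{\ \varpi_*\ }H^1(\Q,M_1^\pm),
\]
in which $\iota\varpi_*$ is multiplication by~$\varpi$. We have $\kappa_{1,2}=\iota(\xi)$, and $\iota$ is locally injective at $2$-admissible primes. Consequently, for each nonzero $s\in S_1^+$, Lemmas~\ref{cheb} and~\ref{classes} provide a $2$-admissible prime~$\ell$ such that
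\begin{equation}\label{good}
\loc_\ell s\ne0\quad\text{and}\quad\kappa_{\ell,2}^+\text{ is ramified at }\ell .
\end{equation}

Suppose that $s'\in S_2^+$ has $s=\varpi_*s'\ne0$, and take $\ell$ as in~\eqref{good}. Then $\loc_\ell s'$ generates the unramified classes, so $\kappa_{\ell,2}^+$ and~$s'$ contradict Lemma~\ref{recip}. Thus $\varpi$ kills~$S_2^+$, and $\Sha(J/\Q)[\frp^\infty]=S_1^+$.

Now let $0\neq s\in S_1^+$, and again take $\ell$ as in~\eqref{good}. If $\kappa_{\ell,1}^+=0$, then $\kappa_{\ell,2}^+=\iota(\kappa)$ for a class~$\kappa$ that is ramified at~$\ell$. This class is Kummer away from~$\ell$, because it has the same image in $H^1(\Q,J)$ as~$\kappa_{\ell,2}^+$. Then $\kappa$ and~$s$ contradict Lemma~\ref{recip}. Hence $\kappa_{\ell,1}^+\ne0$, and $\dim S_1^+\le2$ by Lemma~\ref{count}.
\end{proof}

\section{Bounding $\Sha(J/\Q)[\frp]$ using descent}\label{s:descent}

We now assume that $\cO/\frp=\F_p$ and that there is an exact sequence
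\[
0\to A\to J[\frp]\to B\to0
\]
of Galois modules with $A$ and~$B$ of order~$p$. We first prove a general inequality and then apply it to Table~\ref{tab}.

\subsection{A general bound}

We identify $A$ and~$B$ with their characters. If $\theta$ is one of them, then $\theta^*=\chi_p\theta^{-1}$ is the other, and exactly one of the two is even. They are the kernels of isogenies $\phi_A\colon J\to J/A$ and $\phi_B\colon J/A\to J$ whose composite is~$\varpi$. Let $L_q(\theta)\subseteq H^1(\Q_q,\theta)$ be the local Kummer image and $\Sel(\theta)$ the Selmer group of~$\phi_\theta$.

If $\theta^*$ is trivial on~$G_{\Q_q}$, then $H^1(\Q_q,\theta)\cong\Q_q^\times/\Q_q^{\times p}$. We call $q$ \emph{essential} for~$\theta$ if this is the case and $L_q(\theta)$ contains an element of valuation prime to~$p$. Let $w_q$ be the number of $\theta\in\{A,B\}$ for which $q$ is essential.

\begin{lemma}\label{local}\strut
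\begin{enumerate}
\item If the target of~$\phi_\theta$ has Tamagawa number at~$q$ prime to~$p$, then $q$ is not essential for~$\theta$. This includes the case $q=p$. In particular, $w_q=0$ for $q\nmid N$.
\item If $q=p$ or $q\,\|\,N$, then $w_q\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\theta\cong\mu_p$ over~$\Q_q$. Let $\mathcal J^0/\Z_q$ be the identity component of the N\'eron model of the target. By hypothesis, $L_q(\theta)$ is the image of~$\mathcal J^0(\Z_q)$. The $\mu_p$-torsor $\phi_\theta$ is given by a line bundle~$\mathcal L$ and a trivialization $s$ of~$\mathcal L^{p}$. Extend $\mathcal L$ to the regular scheme~$\mathcal J^0$. The special fiber is integral, so $q^{k}s$ trivializes $\mathcal L^p$ on~$\mathcal J^0$ for some $k\in\Z$. Hence the Kummer images of all points of $\mathcal J^0(\Z_q)$ have the same valuation modulo~$p$. At the origin this valuation is zero.

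(2) If $w_q=2$, then $A$, $B$ and~$\chi_p$ are trivial on~$G_{\Q_q}$, so $q\ne p$. If $q\,\|\,N$, then $J$ is uniformized over~$\Q_q$ by a torus~$T$, the twist of a split torus by the unramified character with value $a_q=\pm1$. Since $T[\frp]$ is a line in~$J[\frp]$, this character is trivial. So $T(\Q_q)$ surjects onto~$J(\Q_q)$. By Hilbert~90, the Kummer image in $H^1(\Q_q,J[\frp])$ is then the image of $H^1(\Q_q,T[\frp])$. If $T[\frp]=A$, this gives $L_q(B)=0$. Otherwise $J[\frp]=A\oplus T[\frp]$ locally, and $L_q(A)=0$. Both contradict $w_q=2$.
\end{proof}

If $A$ or~$B$ is trivial, put $h=1$ and $\theta_0=\mathbf1$. Otherwise put $h=0$, and let $\theta_0$ be the odd one of the two characters.

\begin{proposition}\label{descent}
Assume that the fields cut out by $A$ and by~$B$ have class numbers prime to~$p$. Then there is a nonzero class $\eta\in H^1(\Q,\theta_0)$, unramified outside~$p$, such that
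\begin{equation}\label{bound}
r+\dim\Sha(J/\Q)[\frp]\le u-h+\sum_{q\mid N}w_q ,
\end{equation}
where $u=1$ if $\eta\in\Sel(\theta_0)$ and $u=0$ otherwise. If $p\nmid N$ and $\theta_0$ is unramified at~$p$, then $u=0$.
\end{proposition}

\begin{proof}
There is an exact sequence
\[
0\to A(\Q)\to J(\Q)[\frp]\to B(\Q)\to\Sel(A)\to\Sel_\frp(J/\Q)\to\Sel(B).
\]
It shows that the left side of~\eqref{bound} is at most $\dim\Sel(A)+\dim\Sel(B)-h$.

Let $k$ be the field cut out by~$\theta^*$. Its degree is prime to~$p$, so $H^1(\Q,\theta)$ is the $\theta^*$-eigenspace of $k^\times/k^{\times p}$. The valuations above a prime~$q$ map this eigenspace to a space of dimension~$1$ if $q$ splits completely in~$k$, and to zero otherwise. On $\Sel(\theta)$ they vanish unless $q$ is essential for~$\theta$.

By the class number hypothesis, the common kernel of all valuations is the $\theta^*$-eigenspace of $\cO_k^\times/\cO_k^{\times p}$. By Dirichlet's unit theorem, this is a line if $\theta^*=\chi_p$ or if $\theta^*$ is even and nontrivial, and it is zero otherwise. So it is a line exactly for $\theta=\theta_0$. Taking $\eta$ to be a generator gives~\eqref{bound}.

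The class $\eta$ comes from a unit, so it is unramified outside~$p$. It is ramified at~$p$, since the field cut out by~$\theta_0$ has no unramified cyclic extension of degree~$p$. Suppose that $p\nmid N$ and that $\theta_0$ is unramified at~$p$. Reduction is injective on torsion points over~$\Q_p^{\mathrm{nr}}$, so $\phi_{\theta_0}$ extends to an \'etale isogeny over~$\Z_p$. Then $L_p(\theta_0)$ consists of unramified classes, and $u=0$.
\end{proof}

\subsection{Application to the examples}

\begin{corollary}\label{reducible}
We have $\Sha(J/\Q)[\frp]=0$ for all entries of Table~\ref{tab}.
\end{corollary}

\begin{proof}
The fields involved are the quadratic fields of discriminant $5$, $-15$, $17$, $-51$, and subfields of index prime to~$p$ in $\Q(\mu_p)$ or~$\Q(\mu_{21})$. The quadratic fields have class number at most~$2$, all primes $p\le29$ are regular, and $\Q(\mu_{21})$ has class number~$1$. So Proposition~\ref{descent} applies. By~\eqref{even}, it suffices to show that the right side of~\eqref{bound} is at most~$r+1$. We go through the rows, using Lemma~\ref{local}.

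\emph{Row 1.} Here $u=0$ and $h=1$, and $N$ is squarefree with at most two prime factors.

\emph{Row 2.} Here $h=1$, so it suffices to show that $u+\sum w_q\le2$. This is clear for $N=125$.

For $N=175$ and $N=275$ we can take $A=\mathbf1$. The prime~$5$ is not essential for~$A$, so $w_5=0$ as soon as $c_5=1$. For $N=275$ this is in the table. The curve of level~$175$ is $y^2=x^6-2x^5-3x^4-6x^3-14x^2-8x-3$. The sextic is $(x-1)^3(x-3)^3$ modulo~$5$, and its values at $1$ and~$3$ are $-35$ and~$-315$. So this model is regular over~$\Z_5$ with geometrically integral special fiber, and $c_5=1$.

For $(N,p)=(135,3)$ we show that $u+w_5\le1$. We have $\#J(\Q_5)/\varpi J(\Q_5)=\#J(\Q_5)[\frp]$ and $\mu_3(\Q_5)=1$. The kernel--cokernel sequence of $\phi_B\phi_A$ therefore gives $\dim L_5(\mathbf1)+\dim L_5(\chi_3)=1$. If $w_5=1$, then $L_5(\chi_3)\ne0$, so $L_5(\mathbf1)=0$. But $\eta$ is a cubic character of conductor~$9$ and is nontrivial at~$5$. Hence $u=0$.

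\emph{Rows 3 and 4.} At each $q\mid N$, either both characters are ramified, or they are nontrivial powers of~$\chi_p$ and $q$ is a primitive root modulo~$p$. So all $w_q$ vanish.

\emph{Row 5.} Here $w_5=0$ and $w_{11}\le1$, so the bound is at most $2=r+1$.

\emph{Row 6.} Here $\theta_0=\eps_{-3}$ is unramified at~$7$, so $u=0$. Also $w_3=0$ and $w_{13}\le1$.
\end{proof}

\section{Dealing with $p=3$ at level $188$}\label{s:188}

In this section $J$ is the Jacobian of the exceptional curve in~(D4). Replacing $x$ by $x+1$, we write the curve as
\[
X\colon y^2=g(x),\qquad g(x)=x^5+4x^4+7x^3+8x^2+4x+1 .
\]
It has $c_2=9$, so BSD predicts that every classical Heegner point is divisible by~$3$. We construct a different Heegner system over $K=\Q(\sqrt{-11})$. This field has class number~$1$, the prime~$2$ is inert in it, and $47$ splits.

\subsection{A modular parametrization}

We recall the classical model of~$X_0(47)$. Let $\vartheta_1$ and~$\vartheta_2$ be the theta series of the forms $a^2+ab+12b^2$ and $2a^2+ab+6b^2$, and let $\vartheta=\mathsf q^2\prod_{k\ge1}(1-\mathsf q^k)(1-\mathsf q^{47k})$. Then
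\[
x=\frac{\vartheta_1-\vartheta_2}{2\vartheta}=\mathsf q^{-1}+\mathsf q+2\mathsf q^2+3\mathsf q^3+3\mathsf q^4+\cdots
\]
is a Hauptmodul for $X_0(47)/w_{47}$; see~\cite{CN}. It has poles only at the two cusps and has integral expansions there, so it is integral over~$\Z[j]$. With $v=\vartheta^{-2}\,\mathsf q\,dx/d\mathsf q$, the curve $X_0(47)$ has the equation
\[
v^2=g(x)\,(x^5-5x^3-20x^2-24x-19).
\]
(Since $v^2$ is a polynomial in~$x$, this is checked by comparing expansions up to the constant term.)

Let $Y/\Q$ be the double cover of $X_0(47)$ obtained by adjoining $\sqrt{j-1728}$. Up to a square, $j-1728$ is the discriminant of an elliptic curve. So $Y$ classifies triples $(\mathcal E,C,o)$, where $\mathcal E$ is an elliptic curve, $C$ is a subgroup of order~$47$, and $o$ is a cyclic ordering of the three points of order~$2$. The last datum is a nonsplit Cartan structure of level~$2$.

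\begin{lemma}\label{param}
The function $g(x)$ is a square in~$\Q(Y)$. Hence there is a morphism $\varphi=(x,\sqrt{g(x)})\colon Y\to X$ over~$\Q$, and it maps the cusps to~$\infty$.
\end{lemma}

\begin{proof}
On $X_0(47)$ the zeros of~$g(x)$ are double. So are those of $j-1728$, because $47\equiv3\bmod4$. The product $(j-1728)g(x)$ has poles of order $6$ and~$52$ at the cusps. Half of its divisor thus defines a point of $J_0(47)(\Q)[2]$. This group is zero, as $J_0(47)(\Q)_\tors$ has order~$23$ \cite[Thm.~1]{Ma}. So the product is a constant times a square. Its leading coefficient at~$\infty$ is~$1$, so the constant is a square as well.
\end{proof}

\subsection{The Heegner system}

Let $\mathcal E/K$ have complex multiplication by~$\cO_K$, and let $C=\mathcal E[\mathfrak n]$ for a prime $\mathfrak n\mid47$. Since $j(\mathcal E)-1728=-11\cdot56^2$ is a square in~$K$, the pair $(\mathcal E,C)$ lifts to a point $z_1=(\mathcal E,C,o)\in Y(K)$. For each inert prime $\ell\ne2$ choose a subgroup $B_\ell\subseteq\mathcal E$ of order~$\ell$. Let $z_n$ be the quotient of~$z_1$ by $\sum_{\ell\mid n}B_\ell$, with $C$ and~$o$ transported along the isogeny. Put $y_n=[\varphi(z_n)-\infty]$.

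\begin{lemma}\label{system}
The points $y_n$ form a Heegner system for $\frp=3\cO$, with basic point~$y_1$.
\end{lemma}

\begin{proof}
By the theory of complex multiplication, $G_K$ permutes the subgroups of order~$\ell$ of~$\mathcal E$ through a simply transitive action of~$G_\ell$. So $z_n\in Y(K[n])$, and the trace of~$z_{n\ell}$ is the divisor~$T_\ell z_n$. We have $\varphi_*T_\ell=a_\ell\varphi_*$ on the Jacobian of~$Y$, since by the Eichler--Shimura relation both $T_\ell$ and~$a_\ell$ reduce to Frobenius plus Verschiebung. This gives~(H1).

The curves involved are supersingular above~$\ell$, so every isogeny of degree~$\ell$ reduces to Frobenius, up to isomorphism. This gives~(H2). Finally, (H3) holds because $2$ is inert, $47$ splits and $c_{47}=1$.
\end{proof}

\begin{lemma}\label{indiv}
The point $y_1$ does not lie in~$3J(K)$.
\end{lemma}

\begin{proof}
Both $w_{47}$ and~$\tau$ send $(\mathcal E,\mathcal E[\mathfrak n])$ to $(\mathcal E,\mathcal E[\bar{\mathfrak n}])$. So $x(z_1)$ is rational. It is also integral, so it lies in~$\Z$.

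Consider the model $y^2=g(x)$ over~$\Z_2$. Its special fiber~$\Gamma$ is geometrically integral and smooth at~$\infty$. Since $g'\equiv x^2(x+1)^2\bmod 2$, it has exactly two singular points, namely the unique points above $x=0$ and $x=1$. Therefore $\varphi(z_1)$ reduces to a singular point.

Near the two singular points the equation can be written as
\[
(y-t)(y+t)=x^3(x^2-1),\qquad(y-x)(y+x)=(x+1)^3(x^2+x+1),
\]
respectively, where $t=1+2x+2x^2$. Each has the form $UV=W^3\cdot(\text{unit})$, where $U,V,W$ are regular parameters of the ambient local ring and $V-U$ is $2$ times a unit. Both singularities are thus of type~$A_2$. Resolving one of them produces two $(-2)$-curves of multiplicity~$1$. These have intersection number~$1$ with each other and with~$\Gamma$.

The intersection graph of the regular model therefore consists of two triangles with common vertex~$\Gamma$. By Raynaud's description \cite[Thm.~9.6/1]{BLR}, the geometric component group of~$J$ at~$2$ is $(\Z/3)^2$, and the difference between an exceptional curve and~$\Gamma$ is nonzero in it. The point $\varphi(z_1)$ meets an exceptional curve, and $\infty$ meets~$\Gamma$. As $K$ is unramified at~$2$, the point $y_1$ has nonzero image under a homomorphism $J(K)\to(\Z/3)^2$.
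\end{proof}

\begin{corollary}\label{c188}
The Jacobian of level~$188$ has $\Sha(J/\Q)[3]=0$.
\end{corollary}

\begin{proof}
The representation $J[3]$ is irreducible over $\cO/3$ by~(D3). Now combine Lemmas~\ref{system} and~\ref{indiv} with Theorem~\ref{euler}(1).
\end{proof}

\section{The LMFDB, Hasegawa and Wang examples}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{main} in cases \textup{(a)--(c)}]
Let $J$ be as in~(D1), and let $\frp\nmid2$. If $J[\frp]$ is reducible, then $\Sha(J/\Q)[\frp]=0$ by (D3) and Corollary~\ref{reducible}. If it is irreducible, the same follows from (D4), Example~\ref{classical} and Theorem~\ref{euler}(1), or from Corollary~\ref{c188} in the exceptional case. So $\Sha(J/\Q)$ is a $2$-group, and by~(D2) its order is $\#\Sha(J/\Q)_\an$. Isogeny invariance gives strong BSD for the whole class, and (D2) then gives the orders for all the listed Jacobians.
\end{proof}

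\appendix
\section{The example with $\#\Sha=7^2$}\label{s:49}

It remains to treat the curve of level~$3200$. For the lower bound we use Frengley's congruence from~(D5) and the idea of visibility due to Cremona and Mazur~\cite{CM}. Because of~\eqref{even}, one nonzero element of~$\Sha$ is enough, so the local conditions at~$7$ need not be compared.

\begin{proof}[Proof of Theorem~\ref{main} in case \textup{(d)}]
By~(D3), $J[\frp]$ is irreducible for all $\frp\nmid2$. By~(D5), the Heegner index for $K=\Q(\sqrt{-31})$ is a prime $\frp_0$ of norm~$7$. Thus $P_K\notin\frp J(K)$ for odd $\frp\ne\frp_0$, and $P_K\notin\frp_0^2J(K)$. Theorem~\ref{euler} and~(D2) show that $\Sha(J/\Q)$ embeds in $(\cO/\frp_0)^2$.

Now identify $E[7]$ with $J[\frp]$ for a prime $\frp\mid7$. At primes not dividing~$70$, both Kummer images consist of the unramified classes. At $q=2$ and $q=5$ the curve~$E$ has additive reduction, so $E(\Q_q)[7]=0$ and hence $E(\Q_q)/7E(\Q_q)=0$. The reduction $y^2=x^3-2x+1$ has $12$ points over~$\F_7$, so $E(\Q_7)/7E(\Q_7)$ has order~$7$.

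Since $E$ has rank~$2$, some nonzero class in $E(\Q)/7E(\Q)$ is locally trivial at~$7$. By the above, it is a nonzero element of $\Sel_\frp(J/\Q)=\Sha(J/\Q)[\frp]$. Then \eqref{even} gives $\#\Sha(J/\Q)\ge7^2$, and so $\#\Sha(J/\Q)=7^2=\#\Sha(J/\Q)_\an$.
\end{proof}

\end{document}
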